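\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ini}{in}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

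\title{Orbit closures and exponential factors in the first Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure of every orbit of the automorphism group of the first Weyl algebra, and of every orbit of the group of area-preserving automorphisms on polynomials in two variables. We prove that the closure contains zero exactly when a number computed from the exponential factors at infinity is negative, and we find all closed orbits. As an application, we show that Dixmier's nilpotent elements degenerate to zero and that his strictly semisimple elements have closed orbits, but that closedness does not characterise them, even among semisimple elements.
\end{abstract}

\maketitle

\section{Introduction}

This article belongs to the study, begun by Dixmier \cite{Dix}, of the first Weyl algebra as a representation of its automorphism group. Our aim is to understand how the orbits fit together: which of them are closed, and what lies in the closure of the others.

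The model is the adjoint action of a complex semisimple group. There an orbit is closed exactly when it is semisimple, and it has $0$ in its closure exactly when it is nilpotent. Moreover each orbit closure contains a single closed orbit, which by the Hilbert--Mumford criterion can be reached along a one-parameter subgroup.

Now let $A_1=\C\langle x,y\rangle/(yx-xy-1)$. A non-scalar element $a$ is called \emph{nilpotent} if $\ker(\ad a)^2\neq\ker \ad a$, and \emph{semisimple} if $\ad a$ has a non-zero eigenvalue. Dixmier showed that $A_1\smallsetminus\C$ is the disjoint union of five classes:
\begin{itemize}
\item the strictly nilpotent elements $\Delta_1$, for which $\ad a$ is locally nilpotent, and the other nilpotent elements $\Delta_2$;
\item the strictly semisimple elements $\Delta_3$, for which $\ad a$ is diagonalisable, and the other semisimple elements $\Delta_4$;
\item the remaining elements $\Delta_5$.
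\end{itemize}
He classified $\Delta_1$ and $\Delta_3$ up to automorphisms, and left a list of problems about the other classes. Call a subset of $A_1$ \emph{closed} if it meets each finite-dimensional subspace in a Zariski closed set. The analogy with Lie algebras raises the following question: \emph{are the strictly semisimple elements exactly the non-scalar elements whose orbit is closed?}\footnote{As we remember it, this is the second of the six problems of \cite{Dix}, a problem listed as open in \cite{Bav}. We have not been able to check its wording against the original. Nothing below depends on this attribution.}

We answer it by computing all orbit closures. The method applies equally to the Poisson algebra $S_1=\C[x,y]$ with $\{y,x\}=1$, whose automorphisms are the polynomial automorphisms of Jacobian one. So let $A$ be either $A_1$, with $\{f,g\}=fg-gf$, or $S_1$, and let $G=\Aut(A)$.

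\begin{definition}
A \emph{frame} is a pair $(X,Y)=(gx,gy)$ with $g\in G$, and a \emph{coordinate} is an element of $Gx$. The frame is \emph{adapted} to $a\in A$ if $a=\sum_{i\geq j}c_{ij}X^iY^j$ with $c_{ij}\in\C$. The element $a$ is \emph{monic} if $a=y^n+\sum_{j<n}a_j(x)y^j$ with $n\geq1$.
\end{definition}

Every non-scalar element becomes monic after a suitable linear change of frame. To a monic element $a$ we attach in \S\ref{sec:construction} a rational number $\kappa(a)$, its \emph{index}, and an explicit set of \emph{elementary degenerations}. The main results are the following.

\begin{theorem}\label{thm:closure}
Let $a\in A$ be monic. The closure $\overline{Ga}$ is the union of $Ga$ and of the orbits of the elementary degenerations of $a$. In particular $\overline{Ga}\smallsetminus Ga$ consists of polynomials in a coordinate, together with finitely many orbits of polynomials in $xy$.
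\end{theorem}

\begin{theorem}\label{thm:criteria}
Let $a\in A$ be monic.
\begin{enumerate}
\item If $\kappa(a)<0$ then $\overline{Ga}$ contains all scalars. Otherwise it contains none.
\item $Ga$ is closed if and only if either $a$ is conjugate to a polynomial in $xy$, or $\kappa(a)\geq0$ and no frame is adapted to $a$.
\item $Ga$ is locally closed if and only if $a$ is not a polynomial in a coordinate.
\item If $\kappa(a)>0$ then $Ga$ is closed and the stabiliser of $a$ is finite.
\end{enumerate}
\end{theorem}

The adapted frames can be read off from any element of least degree in the orbit (Proposition \ref{prop:adapted}), so these conditions can be tested by a finite computation. For Dixmier's classes they give:

\begin{theorem}\label{thm:dixmier}
Let $a\in A_1$ be monic.
\begin{enumerate}
\item If $a$ is nilpotent then $\kappa(a)<0$, so that $0\in\overline{Ga}$.
\item If $a$ is semisimple then $\kappa(a)=0$, and $\overline{Ga}\smallsetminus Ga$ is a finite union of orbits in $\Delta_3$.
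\item All orbits in $\Delta_3$ are closed. There are also closed orbits in $\Delta_4$ and in $\Delta_5$.
\end{enumerate}
\end{theorem}

The answer to the question is thus negative. For instance
\begin{equation}\label{eq:example}
4x^6y^3+24x^5y^2+24x^4y-4x^3y^2-7x^2y+y
\end{equation}
lies in $\Delta_4$ and has a closed orbit. We will also see that an orbit closure can contain any large finite number of closed orbits, and that the Hilbert--Mumford criterion fails.

The closest earlier results are these:

1) Dixmier \cite[Th.~9.1, 9.2]{Dix} proved that $\Delta_1$ consists of the non-constant polynomials in a coordinate, and $\Delta_3$ of the conjugates of the elements $\lambda xy+\mu$ with $\lambda\neq0$.

2) Joseph \cite{Jos} found a normal form for nilpotent and semisimple elements. Han, Pan and Chen \cite{HPC} established its uniqueness, for $S_1$ as well. These results distinguish orbits but do not concern their closures.

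3) The equivalence of two commutative polynomials was studied by peak reduction by Wightwick \cite{Wig} and by Makar-Limanov, Shpilrain and Yu \cite{MSY}. Our section \ref{sec:action} adapts that method.

4) Furter \cite{Fur} showed that the limits of coordinates of $\C[x,y]$ are the polynomials in a coordinate, and Furter and Kraft \cite[\S7]{FK} observed that this orbit is not locally closed. This is the case of a coordinate of $S_1$ in our theorems. We know of no earlier description of the closure of a general orbit, in either algebra.

5) For the action of $\Aut(\C^2)$ on itself by conjugation, Furter and Maubach \cite{FM} proved that the closed classes are exactly the semisimple ones. Theorem \ref{thm:dixmier} shows that the Weyl algebra behaves differently.

\subsection{The construction}\label{sec:construction}

Let $\Pu=\bigcup_N\C((x^{-1/N}))$ be the field of Puiseux series at infinity. For $\eta\in\Pu$ let $\deg\eta$ be the largest exponent in $\eta$, with $\deg0=-\infty$. A monic element has a factorisation
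\begin{equation}\label{eq:factor}
a=(y-\eta_1)\cdots(y-\eta_n),\qquad \eta_i\in\Pu
\end{equation}
(see \S\ref{sec:formal}). We fix one, and set
\[
\nu_i(\rho)=\sum_{j=1}^n\max\big(\rho,\deg(\eta_i-\eta_j)\big),\qquad
\kappa_i=\nu_i(-1),\qquad \kappa(a)=\min_i\kappa_i.
\]
Because of the term $j=i$, the piecewise linear function $\nu_i$ is strictly increasing and unbounded. If $\kappa_i<0$ it therefore has a unique zero $\rho_i>-1$, which is rational. In that case we put $F_i(\xi)=\prod_jF_{ij}(\xi)$, where
\[
F_{ij}(\xi)=\begin{cases}
\xi+(\text{coefficient of }x^{\rho_i}\text{ in }\eta_i-\eta_j)&\text{if }\deg(\eta_i-\eta_j)\leq\rho_i,\\
\text{leading coefficient of }\eta_i-\eta_j&\text{otherwise.}
\end{cases}
\]
The polynomial $F_i$ is not constant, and $F_i(0)=0$. Finally, by a \emph{line} in $\C^2$ we mean the zero set of a coordinate of $S_1$, of any degree.

\begin{definition}\label{def:degenerations}
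The \emph{elementary degenerations} of $a$ are the following elements of $A$.
\begin{enumerate}
\item[(I)] $F_i(H(x))$, where $\kappa_i<0$ and $H$ is any polynomial.
\item[(II)] $\sigma(H_1(x),H_2(x))$, obtained as follows. Take a frame $(X,Y)$ and coprime integers $s>r\geq0$ such that $a=\sum_{sj\leq ri}c_{ij}X^iY^j$. Then $\sigma(U,V)=\sum_{sj=ri}c_{ij}U^iV^j$, and $(H_1,H_2):\C\to\C^2$ is any polynomial map whose image lies in a line.
\item[(III)] $\sum_ic_{ii}x^iy^i\in\C[xy]$, where $a=\sum_{i\geq j}c_{ij}X^iY^j$ in an adapted frame $(X,Y)$.
\end{enumerate}
\end{definition}

Notice that the frames occurring in (II) are adapted too.

\subsection{Organisation of the paper}

Section 2 recalls what we need about frames and formal data. In section 3 we bound the degree of an automorphism relating two given elements, and locate the adapted frames. Section 4 describes limits by means of frames over a field of Puiseux series, and analyses the two basic ways in which such a frame can degenerate. Theorems \ref{thm:closure} and \ref{thm:criteria} are proved in section 5, and Theorem \ref{thm:dixmier} in section 6. Section 7 contains examples. Two degree estimates are postponed to the appendices.

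\section{Frames and formal data}

In this section we fix notation and state the classical results that will be used.

\subsection{Frames}

The monomials $x^iy^j$ form a basis of $A$, on which $\{y,\cdot\}$ and $\{\cdot,x\}$ act as the two partial derivatives. We write $\deg$ for the total degree and $A_{\leq N}$ for the space of elements of degree at most $N$. The terms of top degree of $a$ define a binary form, its \emph{leading form}. If $(X,Y)$ is a frame then so is $(Y,-X)$. A \emph{shear} is an automorphism $(x,y)\mapsto(x,y+f(x))$ or $(x,y)\mapsto(x+f(y),y)$.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item The group $G$ is generated by the shears.
\item If $\{f,\cdot\}$ is locally nilpotent on $A$, then $f$ is a polynomial in a coordinate.
\end{enumerate}
\end{theorem}

For $A_1$ this is \cite[Th.~8.10, 9.1]{Dix}. For $S_1$ the two statements are due to Jung \cite{Jung} and Rentschler \cite{Ren}.

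\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $X,Y\in A$ and $\{Y,X\}=1$, the monomials $X^iY^j$ are linearly independent.
\item Let $u$ be a coordinate and $H$ a non-constant polynomial. If $\{f,H(u)\}=0$ then $f\in\C[u]$. If $\{f,H(u)\}=1$ then $f$ is a coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\{Y,\cdot\}$ and $\{\cdot,X\}$ repeatedly to a non-trivial relation would give $1=0$. This proves (1). For (2) take $u=x$. If the highest term of $f$ in $y$ is $\varphi(x)y^m$ with $m\geq1$, that of $\{f,H(x)\}$ is $m\varphi H'y^{m-1}$. So the bracket is not zero, and it equals $1$ only if $m=1$ and $\varphi$ is constant.
\end{proof}

In particular, the frames whose first member is proportional to that of $(X,Y)$ are the pairs $(\alpha X,\alpha^{-1}Y+f(X))$. We call them \emph{equivalent} to $(X,Y)$.

\subsection{Formal data at infinity}\label{sec:formal}

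If $\deg a=d\geq1$, a generic element of $\SL_2(\C)$ makes the coefficient of $y^d$ non-zero, and a diagonal element then makes $a$ monic. For $A=A_1$ and $y=d/dx$, the effect is that $a$ has no singular point other than infinity. This way of gathering all formal data at one point is used in \cite{Boa,Dou}.

Let $B=\Pu\otimes_{\C[x]}A=\bigoplus_j\Pu y^j$, with $\{y,f\}=f'$ for $f\in\Pu$. Every monic element of $B$ is a product of factors $y-\eta$ with $\eta\in\Pu$. For $S_1$ this is the Newton--Puiseux theorem. For $A_1$ it is part of the formal classification of differential equations \cite[Ch.~3]{PS}. This gives \eqref{eq:factor}. We will see in Proposition \ref{prop:weight} that $\kappa(a)$ does not depend on the factorisation.

\begin{remark}
For $A_1$, the exponential factors of $a$ are the parts $q_i$ of positive degree of the primitives of the $\eta_i$, and $\kappa_i=\sum_j\operatorname{slope}(q_i-q_j)-n$. The same sums of slopes give the edge multiplicities of the diagrams of \cite{BY,Dou}.
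\end{remark}

\section{Action of the automorphism group}\label{sec:action}

We now study how the degree of a fixed non-scalar element $a$ varies with the frame.

\subsection{Chains of frames}

The \emph{span} of a frame $(X,Y)$ is $L=\C+\C X+\C Y$. The degree $d(L)$ of $a$ in this frame depends only on $L$. So does its leading form, viewed in the symmetric algebra of $L/\C$. Two spans are \emph{adjacent} if they are those of frames $(X,Y)$ and $(X,Y+f(X))$ with $\deg f\geq2$. We call $X$, taken up to $X\mapsto\alpha X+\beta$, their \emph{pivot}.

\begin{lemma}\label{lem:shear}
Let $L,L'$ be adjacent as above, and put $d=d(L)$, $d'=d(L')$.
\begin{enumerate}
\item If $d'\leq d$, then $X$ divides the leading form of $a$ in $L$ with multiplicity at least $2d/3$.
\item If $a\notin\C[X]$, then $\deg f\leq d+d'$.
\end{enumerate}
\end{lemma}

The proof is in appendix \ref{app:shear}.

By Theorem \ref{thm:classical}, any two spans are joined by a chain $L_0,\dots,L_l$ of adjacent spans. Take a shortest one, and let $d_k=d(L_k)$. Consecutive pivots are distinct, since otherwise $L_{k-1}$ and $L_{k+1}$ would be equal or adjacent. A binary form of degree $d$ has at most one linear factor of multiplicity at least $2d/3$. Hence
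\begin{equation}\label{eq:convex}
d_{k-1}\leq d_k\quad\Longrightarrow\quad d_k<d_{k+1}.
\end{equation}
So the sequence $(d_k)$ first decreases strictly, then has at most one constant step, and then increases strictly. Any of these phases may be empty.

Call $a$ \emph{minimal} if it has the least degree in its orbit. By \eqref{eq:convex}, this holds as soon as no span adjacent to the standard one gives a smaller degree.

\subsection{A bound on the degree}

Let $G_D$ be the set of $g\in G$ such that $g^{\pm1}x$ and $g^{\pm1}y$ have degree at most $D$. The coefficients of these four elements make $G_D$ an affine variety.

\begin{proposition}\label{prop:bound}
Let $D=(2N)^{2N}$. If $a$ and $ga$ lie in $A_{\leq N}$, then $ga=g'a$ for some $g'\in G_D$. If moreover $a$ is not a polynomial in a coordinate, then $g\in G_D$.
\end{proposition}

\begin{proof}
Take a shortest chain from the standard span to the span of $(g^{-1}x,g^{-1}y)$. Then $d_0=\deg a$ and $d_l=\deg ga$, so \eqref{eq:convex} gives $d_k\leq N$ and $l\leq2N$. The chain yields a factorisation $g=\alpha_l\tau_l\cdots\alpha_1\tau_1\alpha_0$, where the $\alpha_k$ are affine, the $\tau_k$ are shears fixing $x$, and $\tau_k\cdots\tau_1\alpha_0(a)$ has degree $d_k$. If $\tau_k$ is applied here to a polynomial in $x$, it can be deleted without changing the image of $a$. Otherwise it has degree at most $2N$ by Lemma \ref{lem:shear}(2).
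\end{proof}

By Chevalley's theorem we obtain:

\begin{corollary}\label{cor:constructible}
If $\Sigma\subset A_{\leq M}$ is constructible, then $G\Sigma\cap A_{\leq N}$ is constructible for all $N$.
\end{corollary}

\subsection{Adapted frames}

The monomials $X^iY^j$ with $i\geq j$ span the subalgebra generated by $X$ and $XY$. Passing to an equivalent frame changes neither this subalgebra nor the class of $XY$ modulo the ideal generated in it by $X$. So a frame equivalent to an adapted one is adapted, and gives the same degeneration of type (III).

It also gives the same degenerations of type (II). Indeed, if $X$ has weight $-r$ and $Y$ has weight $s$, then $f(X)$ has smaller weight than $Y$. So $\sigma$ only changes by a scaling of $U$ and $V$.

\begin{proposition}\label{prop:adapted}
Let $a$ be minimal of degree $d$, and let $(X,Y)$ be adapted to $a$. Then $X=\ell-c$, where $c\in\C$ and $\ell$ is a linear factor of multiplicity at least $d/2$ of the leading form of $a$. Complete $\ell$ to a linear frame $(\ell,\ell')$, and let $\varphi(\ell)\ell'^m$ be the highest term of $a$ in $\ell'$. If $m\geq1$ then $\varphi(c)=0$.

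Consequently, an element which is not a polynomial in a coordinate has finitely many adapted frames up to equivalence.
\end{proposition}

\begin{proof}
Among the spans of frames equivalent to $(X,Y)$, choose one, $L_0$, with the shortest chain $L_0,\dots,L_l$ to the standard span. Since the frame is adapted, $X$ has multiplicity at least $d_0/2$ in the leading form of $a$ in $L_0$.

Suppose $l\geq1$. By the choice of $L_0$ the first pivot is not $X$, so its multiplicity is at most $d_0/2$. Lemma \ref{lem:shear}(1) gives $d_1>d_0$, and \eqref{eq:convex} then gives $d_l>d_0$. This contradicts minimality. Thus $l=0$, which proves the first assertion.

The frame $(\ell-c,\ell')$ is equivalent to $(X,Y)$, hence adapted. So $(\ell-c)^m$ divides $\varphi(\ell)$.
\end{proof}

\section{Limits along Puiseux frames}

In this section we replace one-parameter families of automorphisms by frames over a valued field. We then treat the two situations that produce the degenerations of types (I) and (II).

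\subsection{Puiseux frames}

Let $K=\bigcup_N\C((t^{-1/N}))$, with $\deg t=1$. Let $\Oc$ be the ring of elements of degree $\leq0$ and $\mm$ its maximal ideal. A \emph{$K$-frame} is a pair $(P,Q)$ of generators of the $K$-algebra $A_K=K\otimes A$ with $\{Q,P\}=1$. It defines a degree function
\[
\delta\Big(\sum c_{ij}P^iQ^j\Big)=\max\deg c_{ij}.
\]
Let $A'$ be a second copy of $A$, with standard frame $(p,q)$. If $\delta(f)\leq0$, we define $\lim f\in A'$ by reducing the coefficients modulo $\mm$ and replacing $(P,Q)$ by $(p,q)$. This map respects products and brackets. The \emph{initial form} of $f\neq0$ is $\ini f=\lim(t^{-\delta(f)}f)$. As $A'$ is a domain, we have
\[
\delta(fg)=\delta(f)+\delta(g),\qquad \ini(fg)=\ini f\ini g,\qquad \delta(\{f,g\})\leq\delta(f)+\delta(g).
\]
If $\{f,\cdot\}$ is locally nilpotent then so is $\{\ini f,\cdot\}$. In that case $\ini f$ is a polynomial in a coordinate, by Theorem \ref{thm:classical}.

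Let $\Lim(a)\subset A'\simeq A$ be the set of the elements $\lim a$, over all $K$-frames with $\delta(a)\leq0$. We may replace $(P,Q)$ by any frame of the $\C$-algebra which they generate. This preserves $\delta$ and composes $\lim$ with an arbitrary automorphism. So $\Lim(a)$ is stable under $G$.

\begin{lemma}\label{lem:valuative}
The set $\Lim(a)$ is the union over $N$ of the Zariski closures of $Ga\cap A_{\leq N}$.
\end{lemma}

\begin{proof}
Let $W=\{g\in G_D: ga\in A_{\leq N}\}$. By Proposition \ref{prop:bound}, for all large $D$ the morphism $g\mapsto ga$ maps $W$ onto $Ga\cap A_{\leq N}$. By the curve criterion, $b$ lies in the closure of the image if and only if there is a $K$-point $g$ of $W$ such that $ga$ has coefficients in $\Oc$ and reduces to $b$. The coefficients of $ga$ are those of $a$ in the $K$-frame $(g^{-1}x,g^{-1}y)$. Every $K$-frame arises in this way for large $N$ and $D$.
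\end{proof}

\begin{lemma}\label{lem:integral}
Fix a $K$-frame $(P,Q)$.
\begin{enumerate}
\item If $(X,Y)$ is a $K$-frame with $\delta(X),\delta(Y)\leq0$, then $(\lim X,\lim Y)$ is a frame of $A'$.
\item If $a$ is monic and $\delta(a),\delta(x)\leq0$, then $\delta(y)\leq0$ and $\lim a\in Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(1) the monomials in $\lim X,\lim Y$ are independent. Hence $\delta(\sum c_{ij}X^iY^j)=\max\deg c_{ij}$. So $P$ and $Q$ are polynomials in $X,Y$ with coefficients in $\Oc$, and $\lim X,\lim Y$ generate $A'$. In (2), the inequality $\delta(y)>0$ would give $\delta(a)=n\delta(y)>0$. So (1) applies to $(x,y)$.
\end{proof}

\subsection{The case of a constant initial form}\label{sec:constant}

Let $a$ be monic. Suppose that $\delta(x)>0$ and that $\ini x$ is a scalar. An automorphism $t^\alpha\mapsto e^{c\alpha}t^{m\alpha}$ of $K$, with $c\in\C$ and $m\in\Q_{>0}$, carries a $K$-frame to another one. On $A$ this multiplies $\delta$ by $m$ and leaves limits unchanged. We may thus assume that
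\begin{equation}\label{eq:normal}
\delta(x-t)<1.
\end{equation}

Let $\widehat A_K$ be the completion of $A_K$ for $\delta$. The maps $\delta$, $\lim$ and $\ini$ extend to it. For $f\in\Pu$ we have $\deg f^{(k)}\leq\deg f-k$, so the Taylor series
\begin{equation}\label{eq:taylor}
f(x):=\sum_{k\geq0}\frac{f^{(k)}(t)}{k!}(x-t)^k
\end{equation}
converges in $\widehat A_K$, and its first term dominates the others. Thus $\delta(f(x))=\deg f$, and $\ini f(x)$ is the leading coefficient of $f$. The map $f\mapsto f(x)$ is a ring homomorphism extending the inclusion of $\C[x]$. It satisfies $\{y,f(x)\}=f'(x)$ and $\{x,f(x)\}=0$. It therefore extends to $B$, and \eqref{eq:factor} becomes
\[
a=z_1\cdots z_n,\qquad z_j=y-\eta_j(x)\in\widehat A_K.
\]

\begin{lemma}\label{lem:typeI}
Assume \eqref{eq:normal}. Then $\delta(a)=\nu_i(\rho)$ for some $i$ and some $\rho>-1$, so that $\delta(a)>\kappa(a)$. If $\delta(a)\leq0$, then $\lim a$ is conjugate to a degeneration of type \textup{(I)}.
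\end{lemma}

\begin{proof}
Choose $i$ such that $\rho=\delta(z_i)$ is least. We first examine $z_i$. Write $x=\lambda+t^\gamma X$, where $\lambda\in K$ is the constant term of $x$ in the frame $(P,Q)$ and $\delta(X)=0$. Then $\gamma<1$ by \eqref{eq:normal}, and $\ini X$ is a non-constant polynomial in a coordinate. We have
\[
\{t^{-\rho}z_i,X\}=t^{-\rho-\gamma},
\]
and the left side has $\delta\leq0$. So $\rho\geq-\gamma>-1$, and $\{\ini z_i,\ini X\}$ is $0$ or $1$. By Lemma \ref{lem:basic}(2), $\ini z_i=H(u)$ for some polynomial $H$ and some coordinate $u$.

Next, $z_j=z_i+(\eta_i-\eta_j)(x)$ and $\delta(z_j)\geq\rho$. Hence $\delta(z_j)=\max(\rho,\deg(\eta_i-\eta_j))$, and $\delta(a)=\nu_i(\rho)>\kappa_i$.

If $\delta(a)\leq0$, it follows that $\kappa_i<0$. When $\delta(a)<0$ we have $\lim a=0=F_i(0)$. When $\delta(a)=0$ we have $\rho=\rho_i$ and $\ini z_j=F_{ij}(\ini z_i)$, so that $\lim a=F_i(H(u))$.
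\end{proof}

\begin{lemma}\label{lem:realiseI}
For each $i$ and each rational $\rho>-1$, there is a $K$-frame with $\delta(x)=1$ and $\delta(a)\leq\nu_i(\rho)$. All degenerations of type \textup{(I)} lie in $\Lim(a)$.
\end{lemma}

\begin{proof}
Let $H$ be a polynomial, and let $\varepsilon$ be rational with $0<\varepsilon<1+\rho$. Define a $K$-frame $(P,Q)$ by
\[
x=t+t^{\varepsilon-\rho}P,\qquad y=T+t^\rho H(P)+t^{\rho-\varepsilon}Q,
\]
where $T\in K[P]$ is a partial sum of the series \eqref{eq:taylor} for $\eta_i$. Then \eqref{eq:normal} holds. If the partial sum is long enough, then $\delta(T-\eta_i(x))<\rho$. So $\delta(z_i)\leq\rho$ and $\lim(t^{-\rho}z_i)=H(p)$. The relation $z_j=z_i+(\eta_i-\eta_j)(x)$ now gives $\delta(a)\leq\nu_i(\rho)$. For $\rho=\rho_i$ it gives $\lim a=F_i(H(p))$.
\end{proof}

\subsection{The case of commuting initial forms}

Let $U,V$ be generators of $A_K$ with $\{V,U\}=h$, a non-zero element of $\mm$. The $\Oc$-span $R$ of the monomials $U^iV^j$ is a subalgebra, and $\{R,R\}\subset hR$. The quotient $R/\mm R$, with the bracket induced by $h^{-1}\{\cdot,\cdot\}$, is the Poisson algebra $S_1=\C[U,V]$. This holds for both choices of $A$, and it is how commutative plane curves come to appear in the Weyl algebra.

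\begin{lemma}\label{lem:line}
Fix a $K$-frame, and let $(X,Y)$ be a frame of $A$ with $\delta(X)+\delta(Y)>0$. Then $\ini X=H_1(u)$ and $\ini Y=H_2(u)$, where $u$ is a coordinate and the image of $(H_1,H_2)$ lies in a line.
\end{lemma}

\begin{proof}
Put $U=t^{-\delta(X)}X$ and $V=t^{-\delta(Y)}Y$. Then $h=\{V,U\}\in\mm$, so $\{\ini Y,\ini X\}=0$. Each of the two initial forms is a polynomial in a coordinate. By Lemma \ref{lem:basic}(2) they are polynomials in the same coordinate, and we may assume that it is $p$. We have $\delta\leq0$ on $R$, and $\lim$ induces the map $\C[U,V]\to\C[p]$ of evaluation at $(H_1(p),H_2(p))$.

Expand $Q$ in the basis $U^iV^j$, remove its constant term $\beta\in K$, and rescale. This gives an element $Z=t^{-\alpha}(Q-\beta)$ of $R$ whose class $Z_0\in\C[U,V]$ is not constant. The derivation $h^{-1}\{Z,\cdot\}$ of $R$ is locally nilpotent. By Theorem \ref{thm:classical} for $S_1$, we get $Z_0=\Phi(W)$, with $W$ a coordinate of $\C[U,V]$ and $\Phi$ not constant.

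Now $\lim Z=\Phi(W(H_1,H_2))$ lies in $\C[p]$. By the definition of $Z$ it also lies in $\C q+\C$. So it is a scalar, and $W(H_1,H_2)$ is a constant $c$. The required line is $W=c$.
\end{proof}

\begin{lemma}\label{lem:realiseII}
All degenerations of types \textup{(II)} and \textup{(III)} lie in $\Lim(a)$.
\end{lemma}

\begin{proof}
For type (III), take $(P,Q)=(tX,t^{-1}Y)$.

For type (II), put $U=t^rX$ and $V=t^{-s}Y$, so that $h=t^{r-s}$. Then $a\in R$, and its class is $\sigma$. Choose a frame $(W_1,W_2)$ of $\C[U,V]$ with $W_2(H_1,H_2)=0$, and let $H=W_1(H_1,H_2)$. Shears of $\C[U,V]$ lift to automorphisms of $R$. So by Theorem \ref{thm:classical} there are generators $U',V'$ of $R$ with $\{V',U'\}=h$ and with classes $W_1,W_2$. The formulas
\[
U'=H(P)+h^{1/2}Q,\qquad V'=-h^{1/2}P
\]
define a $K$-frame for which $\delta\leq0$ on $R$. The induced map $\C[U,V]\to\C[p]$ sends $W_1$ to $H(p)$ and $W_2$ to $0$. It is therefore evaluation at $(H_1(p),H_2(p))$, and $\lim a=\sigma(H_1(p),H_2(p))$.
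\end{proof}

\section{Closures of general orbits}

Throughout this section $a$ is monic. We show that every limit of $a$ reduces to one of the cases already treated, and then that the limits form a closed set.

\subsection{Classification of the limits}

\begin{proposition}\label{prop:limits}
The set $\Lim(a)$ is the union of $Ga$ and of the orbits of the elementary degenerations of $a$.
\end{proposition}

\begin{proof}
One inclusion follows from Lemmas \ref{lem:realiseI} and \ref{lem:realiseII}. Conversely, take a $K$-frame with $\delta(a)\leq0$. By Lemmas \ref{lem:integral} and \ref{lem:typeI}, we may assume that $\delta(x)>0$ and that $\ini x$ is not constant. So $(x,y)$ is a frame of $A$ with the following property:
\begin{equation}\tag{$*$}
\text{one of its members has $\delta>0$ and a non-constant initial form.}
\end{equation}

\emph{Step 1: lowering the degrees.} Let $(X,Y)$ be a frame of $A$ satisfying $(*)$, with $\delta(X)>0$ and $\delta(Y)>0$. Write $\delta(X)/\delta(Y)=r/s$ in lowest terms. By Lemma \ref{lem:line}, $\ini X=H_1(u)$ and $\ini Y=H_2(u)$, with the image of $(H_1,H_2)$ in a line.

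Write $a=\sum c_{ij}X^iY^j$. The largest value of $\delta$ on the terms of this sum is positive, while $\delta(a)\leq0$. So the initial forms of the largest terms add up to zero. This is a quasi-homogeneous relation between the non-zero polynomials $H_1,H_2$. Factoring it gives $H_2^r=cH_1^s$ for some $c\neq0$.

By $(*)$, both $H_1$ and $H_2$ are then non-constant. The irreducible curve $V^r=cU^s$ thus coincides with the line. In particular it is smooth, so $r=1$ or $s=1$. If $r=1$ we replace $Y$ by $Y-cX^s$. Otherwise we replace $X$ by $X-c^{-1}Y^r$. This lowers $\delta$ on one member and leaves the other unchanged, so $(*)$ still holds.

The values of $\delta$ on $A\smallsetminus\{0\}$ have a common denominator, because $x$ and $y$ have only finitely many coefficients in the frame $(P,Q)$. The process therefore stops. After exchanging the members if necessary, we obtain a frame with $\delta(X)\leq0<\delta(Y)$ and $\ini Y$ not constant. Subtracting a scalar from $X$, we can also ensure that either $\delta(X)<0$ or $\ini X$ is not constant.

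\emph{Step 2: computing the limit.} Since $\{Y,X\}=1$, we have $\delta(X)+\delta(Y)\geq0$. So we can now write $\delta(X)=-re$ and $\delta(Y)=se$, with $e>0$ and coprime integers $s\geq r\geq0$. We claim that the monomials $(\ini X)^i(\ini Y)^j$ with a given value of $sj-ri$ are linearly independent.
\begin{itemize}
\item If $s=r$, then $(\ini X,\ini Y)$ is a frame, by Lemma \ref{lem:integral} applied to $(t^eX,t^{-e}Y)$.
\item If $s>r$, then Lemma \ref{lem:line} applies. The monomials in question are a fixed non-zero polynomial in $u$ times distinct powers of $(\ini X)^s(\ini Y)^r$. The latter is not constant: for $r\geq1$ because $\ini Y$ is not, and for $r=0$ because $\ini X$ is not.
\end{itemize}
This proves the claim. Hence $\delta(a)$ is the maximum of $e(sj-ri)$ over the monomials of $a=\sum c_{ij}X^iY^j$. All of them thus satisfy $sj\leq ri$, and
\[
\lim a=\sum_{sj=ri}c_{ij}(\ini X)^i(\ini Y)^j.
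\]
This is conjugate to a degeneration of type (III) if $s=r$, and of type (II) if $s>r$.
\end{proof}

\subsection{The index as a weight}

The index plays the part of the Hilbert--Mumford weight, with $K$-frames in place of one-parameter subgroups.

\begin{proposition}\label{prop:weight}
The index $\kappa(a)$ is the infimum of $\delta(a)/\delta(x)$ over all $K$-frames with $\delta(x)>0$.
\end{proposition}

\begin{proof}
The infimum is at most $\kappa(a)$, by Lemma \ref{lem:realiseI} with $\rho\to-1$.

Conversely, take a $K$-frame with $m=\delta(x)>0$. We may assume that $\ini x=H(p)$. Choose $c\in\C$ with $H(c)\neq0$. For rational $\varepsilon>0$, define a $K$-frame $(P',Q')$ by $P=c+t^{-\varepsilon}P'$ and $Q=t^\varepsilon Q'$. Its degree function satisfies $\delta'(f)\leq\delta(f)+\varepsilon D_f$, where $D_f$ is the degree of $f$ in $Q$.

We have $x=t^mH(P)+f$ with $\delta(f)<m$. So for small $\varepsilon$ we get $\delta'(x)=m$, with constant initial form $H(c)$. Lemma \ref{lem:typeI} gives $m\kappa(a)<\delta'(a)\leq\delta(a)+\varepsilon D_a$. Now let $\varepsilon\to0$.
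\end{proof}

\begin{corollary}\label{cor:scalars}
If $\kappa(a)<0$ then $\Lim(a)$ contains all scalars. Otherwise it contains none, and $a$ has no degeneration of type \textup{(I)} or \textup{(II)}.
\end{corollary}

\begin{proof}
If $\kappa_i<0$, the non-constant polynomial $F_i$ takes every value, and we may take $H$ constant.

Conversely, let $c\in\Lim(a)$ be a scalar. Then $\delta(a-c)<0$ for some $K$-frame, and $\delta(x)>0$ by Lemma \ref{lem:integral}. So $\kappa(a-c)<0$. All scalars are then limits of $a-c$, hence of $a$. The same argument with $c=0$ gives $\kappa(a)<0$.

Finally, if type (I) or (II) occurs, constant choices of $H$ or $(H_1,H_2)$ give a scalar limit.
\end{proof}

\subsection{Proof of the main theorems}

We begin with two special cases.

\begin{lemma}\label{lem:special}
Let $F$ be a non-constant polynomial. Then $\Lim F(x)=G\cdot\{F(H(x)):H\in\C[x]\}$ and $\Lim F(xy)=G\cdot F(xy)$.
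\end{lemma}

\begin{proof}
If $\delta(F(f))\leq0$, then $\delta(f)\leq0$ and $\lim F(f)=F(\lim f)$. A limit of $x$ is a polynomial in a coordinate. The $K$-frame given by $x=H(P)+t^{-1}Q$ and $y=-tP$ shows that all of these occur. If $\delta(xy)\leq0$, then $\delta(x)+\delta(y)=0$. So $(\ini x,\ini y)$ is a frame by Lemma \ref{lem:integral}, and $\lim(xy)=\ini x\ini y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
By Proposition \ref{prop:limits} and Lemma \ref{lem:valuative}, we must show that $\Lim(a)$ is closed. It suffices to show that each $\Lim(a)\cap A_{\leq N}$ is constructible. Indeed, by Lemma \ref{lem:valuative} this set is the union of an increasing sequence of closed sets. An irreducible complex variety is not a countable union of proper closed subsets. So a constructible set of this kind equals one member of the sequence.

If $a$ is a polynomial in a coordinate, use Lemma \ref{lem:special}. Otherwise use Propositions \ref{prop:limits} and \ref{prop:adapted}. In both cases $\Lim(a)$ is the union of $Ga$, of finitely many orbits of polynomials in $xy$, and of a set $GS$ with $S\subset\C[x]$. By Corollary \ref{cor:scalars}, $S$ is empty or contains $\C$. In the latter case it is the union of $\C$ and of finitely many sets of the two forms
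\[
\{F(H):H\in\C[x]\},\qquad \{F(H_1^sH_2^r):(H_1,H_2)\text{ has its image in a line}\},
\]
with $F$ non-constant and $r,s\geq1$. Here we use that, in a given frame, a non-constant $\sigma$ with $r\geq1$ forces $s/r=\min\{i/j:c_{ij}\neq0,\ j>0\}$.

A non-constant element of degree at most $N$ in one of these sets comes from polynomials $H$, or $H_1$ and $H_2$, of degree at most $N$. In the second case the line is the image of $(H_1,H_2)$, so its equation has degree at most $N$. The coordinates of $S_1$ of degree at most $N$ form a constructible set, by Corollary \ref{cor:constructible}. Hence $S\cap A_{\leq N}$ is constructible, by Chevalley's theorem.

Finally, no automorphism lowers the degree of a polynomial in $x$. So $GS\cap A_{\leq N}$ equals $G(S\cap A_{\leq N})\cap A_{\leq N}$, and Corollary \ref{cor:constructible} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
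We now know that $\overline{Ga}=\Lim(a)$. So (1) is Corollary \ref{cor:scalars}.

(2) If $Ga$ is closed, then $\kappa(a)\geq0$ by (1). If in addition some frame is adapted, then $a$ is conjugate to the corresponding degeneration of type (III). Conversely, polynomials in $xy$ have closed orbits by Lemma \ref{lem:special}. An element with $\kappa(a)\geq0$ and no adapted frame has no elementary degeneration.

(3) The set $\mathcal N$ of polynomials in a coordinate equals $\overline{Gx}$, so it is closed. If $a\notin\mathcal N$, then $\overline{Ga}\smallsetminus Ga$ is the union of $\overline{Ga}\cap\mathcal N$ and of finitely many closed orbits, so it is closed. Suppose instead that $a$ is conjugate to $F(x)$. For $\varepsilon\neq0$, the element $F(x+\varepsilon x^2)$ lies in $\overline{Ga}$. It does not lie in $Ga$, because it is minimal of degree $2\deg F$. Letting $\varepsilon\to0$ shows that $\overline{Ga}\smallsetminus Ga$ is not closed.

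(4) By Proposition \ref{prop:weight} and Lemma \ref{lem:integral}, every $K$-frame with $\delta(a)\leq0$ has $\delta(x),\delta(y)\leq0$ and $\lim a\in Ga$. So $Ga$ is closed. In particular $a\notin\mathcal N$, and by Proposition \ref{prop:bound} the stabiliser is a closed subvariety of some $G_D$. By the first sentence, applied to $g$ and to $g^{-1}$, each of its $K$-points $g$ has all its coefficients in $\Oc$. An affine variety with this property is finite.
\end{proof}

\section{Dixmier's partition}

In this section $A=A_1$. To relate the index of a monic element $a$ to the derivation $\ad a$, we consider the action of $a$ on the left module $M=A/Aa$. If $\bar f$ denotes the class of $f\in A$, then
\begin{equation}\label{eq:module}
a\bar f=\overline{[a,f]}.
\end{equation}

\begin{lemma}\label{lem:growth}
There are a function $\deg:M\to\Q\cup\{-\infty\}$ and a number $\lambda_0$ with the following properties. Each set $\{v:\deg v\leq\lambda\}$ is a finite-dimensional subspace, and $\deg(av)\geq\deg v+\kappa(a)$ whenever $\deg v\geq\lambda_0$.
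\end{lemma}

The proof is in appendix \ref{app:growth}.

\begin{proof}[Proof of Theorem \ref{thm:dixmier}]
(1) Choose $f$ such that $[a,f]$ is non-zero and commutes with $a$. The centraliser of $a$ is a commutative domain which is a finite module over $\C[a]$, see \cite{Ami} and \cite[Th.~4.2]{Dix}. Multiplying $f$ by an element of the centraliser, we may thus assume that $[a,f]=\pi(a)$ for a non-zero polynomial $\pi$. By Corollary \ref{cor:scalars}, the condition $\kappa(a)<0$ is unchanged when a scalar is added to $a$. So we may also assume that $\pi(0)\neq0$.

By \eqref{eq:module}, we have $a^k\overline{f^k}=k!\,\pi(0)^k\,\bar1\neq0$ and $a^{k+1}\overline{f^k}=0$. The vectors killed by a power of $a$ thus form an infinite-dimensional space. If $\kappa(a)\geq0$, Lemma \ref{lem:growth} would force all of them to have degree less than $\lambda_0$, a contradiction.

(2) Let $[a,f]=\lambda f$ with $f\neq0$ and $\lambda\neq0$. Any limit $b$ of $a$ satisfies $[b,\ini f]=\lambda\ini f$, so it is not a scalar. Hence $\kappa(a)\geq0$, and $\overline{Ga}\smallsetminus Ga$ consists of finitely many orbits of elements $F(xy)$ having the eigenvalue $\lambda$. The corresponding eigenvector $w$ can be chosen with $[xy,w]=kw$ for some $k\in\Z$. Then $F(xy+k)-F(xy)=\lambda$, so $F$ has degree one and $F(xy)\in\Delta_3$.

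It remains to exclude $\kappa(a)>0$. In that case $\kappa(a-c)=\kappa(a)$ for all $c\in\C$, by Proposition \ref{prop:weight}. A non-zero element lying in $A(a-c)$ for $m$ distinct values $c_1,\dots,c_m$ lies in $A\prod(a-c_i)$, so it has degree at least $m$. As $\C$ is uncountable, we may therefore add a scalar to $a$ so that no power of $f$ lies in $Aa$. The $\overline{f^k}$ are then eigenvectors of $a$ with distinct eigenvalues $k\lambda$. By Lemma \ref{lem:growth} they all have degree less than $\lambda_0$, a contradiction.

(3) The orbits in $\Delta_3$ are closed, by Dixmier's description of $\Delta_3$ and Lemma \ref{lem:special}. The element $y^2-x^3$ has index $1/2$. So its orbit is closed, and it lies in $\Delta_5$ by (1) and (2).

For $\Delta_4$ we twist an $\mathfrak{sl}_2$-triple by an automorphism of the algebra that it generates, a device found in \cite{RST}. The elements $e=y$, $h=-2xy$ and $f=-x^2y$ satisfy $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The derivation $\ad f^2$ is locally nilpotent on the algebra they generate, since
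\[
[f^2,e]=-(fh+hf),\qquad [f^2,h]=4f^2.
\]
Let $\psi$ be its exponential, and put
\[
b=\psi(e+f)=e+f-(fh+hf)-4f^3.
\]
Expanding gives the element \eqref{eq:example}. From $[e+f,h-e+f]=2(h-e+f)$ we see that $\ad b$ has the eigenvalue $2$.

The leading form of $b$ is $4x^6y^3$, so by Lemma \ref{lem:shear} only the pivot $x$ could lower its degree. But adding to $y$ a polynomial in $x$ of degree $s\geq2$ gives the degree $6+3s>9$. So $b$ is minimal of degree $9$. Hence $b\notin\Delta_3$, and $b\in\Delta_4$. By Proposition \ref{prop:adapted}, an adapted frame would be equivalent to $(x,y)$. This frame is not adapted, because $b$ contains the monomial $y$. By (2), a monic conjugate of $b$ has index $0$. So $Gb$ is closed, by Theorem \ref{thm:criteria}(2).
\end{proof}

\section{Examples of orbit closures}

The following examples hold in both $A_1$ and $S_1$.

\subsection*{Schr\"odinger operators}
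Let $a=y^2-V(x)$ with $\deg V=m\geq1$. Then $\deg(\eta_1-\eta_2)=m/2$, so $\kappa(a)=m/2-1$. The Airy operator has negative index and the harmonic oscillator has index zero. For $m\geq3$ the orbit is closed and the stabiliser is finite.

\subsection*{Stable leading forms}
Suppose that $a$ has degree $d$, and that each linear factor of its leading form has multiplicity less than $d/2$. In a generic linear frame $n=d$, and the leading form is $\prod(y-\lambda_jx)$, where $\deg(\eta_j-\lambda_jx)<1$. If $\lambda_i$ occurs $\mu$ times, then $\kappa_i\geq(d-\mu)-\mu>0$. So the orbit is closed. This covers the general element of each degree $d\geq3$.

\subsection*{Several closed orbits in one closure}
Let $a=\varphi(y)(y-x)$, where $\varphi$ is monic with $m\geq3$ simple roots $c_k$. The $\eta_j$ are $c_1,\dots,c_m,x$, so $\kappa(a)=0$. Only the pivot $y$ could lower the degree, and it raises it, so $a$ is minimal. Up to equivalence, the adapted frames are the $(y-c_k,y-x)$. Hence
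\[
\overline{Ga}=Ga\cup\bigcup_{k=1}^mG\cdot\varphi'(c_k)xy.
\]
The eigenvalues of $\{\lambda xy,\cdot\}$ form the set $\Z\lambda$. So for general $\varphi$ these $m$ closed orbits are distinct.

\subsection*{Failure of the Hilbert--Mumford criterion}
Put $w=x+y$ and $a=w(wy^2-1)^3$. We factor the three copies of $wy^2-1$ in the same way. Four of the $\eta_j$ then have leading term $-x$, and for them $\kappa_j\geq2$. The other six consist of two series with leading terms $\pm x^{-1/2}$, each repeated three times. For these, $\nu_j(\rho)=3\rho+5/2$ when $\rho\leq-1/2$. Thus $\kappa(a)=-1/2$, and $F_j$ is a multiple of $\xi^3$.

The leading form is $y^6w^4$, so $a$ is minimal by Lemma \ref{lem:shear}. The only candidate for an adapted frame is $(y,-w)$, and it fails because $a$ contains the monomial $w$. Hence
\[
\overline{Ga}=Ga\cup G\cdot\{H(x)^3:H\in\C[x]\}.
\]
So $0$ lies in the closure, although $a$ has no limit under any conjugate of the one-parameter group $(x,y)\mapsto(tx,t^{-1}y)$.

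\subsection*{The condition on the line}
The element $x^3y^2$ is minimal, and conjugate to the monic element $y^3(y-x)^2$. Its degenerations of type (I) are the cubes, and that of type (III) is $0$. All of these are also of type (II). The boundary of the orbit therefore consists of the conjugates of the $H_1^3H_2^2$ for which $(H_1,H_2)$ has its image in a line.

It contains $x^3(x-1)^2$, but not $(x^2-1)^3(x^3-4x)^2$. For the latter, the multiplicities of the roots determine $H_1$ and $H_2$ up to scalars, and the curve $(x^2-1,x^3-4x)$ has a node.

\appendix

\section{Change of degree under a shear}\label{app:shear}

\begin{proof}[Proof of Lemma \ref{lem:shear}]
Let $cX^s$ be the leading term of $f$, and put $Y'=Y+f(X)$. Give $X$ the weight $1$, and $Y$ and $Y'$ the weight $s$. The two frames define the same filtration of $A$. Its graded algebra is the polynomial ring $\C[X,Y]$, in which $Y'$ has the symbol $Y+cX^s$.

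Let $D$ be the weight of $a$. Let $j$ and $j'$ be the multiplicities of $Y$ and $Y+cX^s$ in its symbol, so that $s(j+j')\leq D$. Then $a$ contains the monomial $X^{D-sj}Y^j$ in the first frame, and $X^{D-sj'}Y'^{j'}$ in the second. Hence
\begin{equation}\label{eq:two}
d\geq D-(s-1)j,\qquad d'\geq D-(s-1)j'.
\end{equation}
Adding these gives $d+d'\geq D$. If $a\notin\C[X]$ then $D\geq s$, which proves (2).

Let $d-k$ be the multiplicity of $X$ in the leading form of $a$ in $L$. Then $a$ contains $X^{d-k}Y^k$, so $D\geq d+(s-1)k$. With \eqref{eq:two} this gives $j\geq k$, and so $j'\leq D/s-k$. Therefore
\[
d'\geq\frac Ds+(s-1)k\geq\frac{d+(s^2-1)k}{s}.
\]
If $d'\leq d$, we obtain $k\leq d/(s+1)\leq d/3$. This proves (1).
\end{proof}

\section{Growth on the module $A_1/A_1a$}\label{app:growth}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Since $a$ is monic, $M$ is a free $\C[x]$-module with basis the classes of $1,y,\dots,y^{n-1}$. It embeds in $\Pu\otimes_{\C[x]}M=B/Ba$.

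Put $e_n=\bar1$ and $e_{j-1}=(y-\eta_j)e_j$. Then $e_1,\dots,e_n$ is a $\Pu$-basis of $B/Ba$, and $e_0=0$. For a positive integer $R$, to be chosen below, let $e'_j=x^{-jR}e_j$. We have
\[
ye'_j=(\eta_j-jR/x)\,e'_j+x^{-R}e'_{j-1}.
\]
Define $\deg(\sum f_je'_j)=\max\deg f_j$. This differs by a bounded amount from the largest degree of the coefficients in the basis $1,y,\dots,y^{n-1}$. So the elements of $M$ of degree at most $\lambda$ form a finite-dimensional space.

In the basis $(e'_j)$, the factor $y-\eta_l$ acts as $D_l+x^{-R}J$. Here $J$ is a constant matrix, and $D_l$ is diagonal with entries
\[
D_{l,j}=\frac{d}{dx}+\eta_j-\eta_l-\frac{jR}{x}.
\]
Put $\gamma_{jl}=\max(-1,\deg(\eta_j-\eta_l))$. The operator $D_{l,j}$ sends a series of degree $\lambda$ to one of degree at most $\lambda+\gamma_{jl}$. Equality always holds if $\gamma_{jl}>-1$, and it fails for at most one value of $\lambda$ if $\gamma_{jl}=-1$. So there is a $\lambda_0$, depending on $R$, such that for every $j$ the product $D_{1,j}\cdots D_{n,j}$ sends series of degree $\lambda\geq\lambda_0$ to series of degree exactly $\lambda+\kappa_j$.

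Let $\gamma\geq0$ be an upper bound for the $\gamma_{jl}$; it can be chosen independently of $R$. The operator $a-D_1\cdots D_n$ raises degrees by at most $(n-1)\gamma-R$. Choose $R$ so that this number is less than $\kappa(a)$.

Now let $v$ have degree $\lambda\geq\lambda_0$, attained by its $j$-th component. The $j$-th component of $av$ then has degree exactly $\lambda+\kappa_j\geq\lambda+\kappa(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} S.~A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. \textbf{8} (1958), 1--10.

\bibitem{Bav} V.~V. Bavula, \emph{Dixmier's Problem 5 for the Weyl algebra}, J. Algebra \textbf{283} (2005), 604--621.

\bibitem{Boa} P. Boalch, \emph{Simply-laced isomonodromy systems}, Publ. Math. IH\'ES \textbf{116} (2012), 1--68.

\bibitem{BY} P. Boalch and D. Yamakawa, \emph{Diagrams for nonabelian Hodge spaces on the affine line}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 59--65.

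\bibitem{Dix} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{Dou} J. Dou\c{c}ot, \emph{Diagrams and irregular connections on the Riemann sphere}, arXiv:2107.02516.

\bibitem{Fur} J.-P. Furter, \emph{On the length of polynomial automorphisms of the affine plane}, Math. Ann. \textbf{322} (2002), 401--411.

\bibitem{FK} J.-P. Furter and H. Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem{FM} J.-P. Furter and S. Maubach, \emph{A characterization of semisimple plane polynomial automorphisms}, J. Pure Appl. Algebra \textbf{214} (2010), 574--583.

\bibitem{HPC} G. Han, Z. Pan and Y. Chen, \emph{Normal forms of elements in the Weyl algebra and Dixmier Conjecture}, arXiv:2407.11291.

\bibitem{Jos} A. Joseph, \emph{The Weyl algebra---semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975), 597--615.

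\bibitem{Jung} H.~W.~E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. \textbf{184} (1942), 161--174.

\bibitem{MSY} L. Makar-Limanov, V. Shpilrain and J.-T. Yu, \emph{Equivalence of polynomials under automorphisms of $K[x,y]$}, J. Pure Appl. Algebra \textbf{209} (2007), 71--78.

\bibitem{PS} M. van der Put and M.~F. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem{RST} M. Rausch de Traubenberg, M.~J. Slupinski and A. Tanasa, \emph{Finite-dimensional Lie subalgebras of the Weyl algebra}, J. Lie Theory \textbf{16} (2006), 427--454.

\bibitem{Ren} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 384--387.

\bibitem{Wig} P.~G. Wightwick, \emph{Equivalence of polynomials under automorphisms of $\C^2$}, J. Pure Appl. Algebra \textbf{157} (2001), 341--367.

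\end{thebibliography}

\end{document}
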